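# Brown's integral test with unknown variance: a sharp admissibility theorem and a counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate a normal mean vector with unknown variance, using the invariant prior on the scale and a scale mixture of normals on the mean. For every regularly varying mixing measure we give a necessary and sufficient integral test for admissibility among all estimators. This extends the main theorem of Maruyama and Strawderman (2023) and proves their conjecture of 2017. We also give a sufficient condition and a necessary condition that need no regularity. Finally, we construct a generalized Bayes estimator that is inadmissible, although it is admissible among scale equivariant estimators and its known-variance counterpart is admissible.

## 1. Introduction

Let $X\sim N_p(\theta,\eta^{-1}I)$ and $S\sim\eta^{-1}\chi^2_n$ be independent, with $p,n\ge1$. The loss is $\eta|\delta-\theta|^2$. Let $\Pi$ be a nonzero Borel measure on $[1,\infty)$ with $\int t^{-p/2}\,\Pi(dt)<\infty$, and consider the prior

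$$\theta\mid t,\eta\sim N_p\big(0,(t-1)\eta^{-1}I\big),\qquad (t,\eta)\sim\Pi(dt)\,\frac{d\eta}{\eta}.$$

Thus $t=1+g$ in the notation of [12]. Put $N=(p+n)/2$, $r=|x|^2$, $w=r/s$, and

$$m(w)=\int \frac{t^{-p/2}\,\Pi(dt)}{(1+w/t)^{N}},\qquad q(w)=\int \frac{t^{-p/2}\,\Pi(dt)}{(1+w/t)^{N+1}},\qquad Q(w)=\int t^{-p/2}e^{-w/2t}\,\Pi(dt).$$

The generalized Bayes estimator is

$$\delta_\Pi=(1-\psi(w))\,x,\qquad \psi=-m'/(Nq)\in(0,1].$$

It is *equivariant*, meaning that $\delta(cx,c^2s)=c\,\delta(x,s)$ for $c>0$.

When the variance is known to be 1, the corresponding estimator is $x+\nabla\log Q(|x|^2)$. Brown [2] proved that it is inadmissible if $\int_1^\infty dw/(w^{p/2}Q(w))<\infty$, and admissible if this integral diverges and its risk is bounded.

### Previous results

Consider the mixing densities

$$(g+1)^{-a-2}\Big(\frac g{g+1}\Big)^b\{1+\log(g+1)\}^c,\qquad b>-1. \tag{1}$$

* For $c=0$, Maruyama and Strawderman proved admissibility when $-1<a<n/2$ in [11]. In [12] they added $\max(-p/2-1,-2)<a\le-1$, and $a=-2$ with $b\ge0$ and $p\ge3$.
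* For known variance, [13] gives direct admissibility proofs when $\int t^{-1}\Pi(dt)<\infty$, and for (1) with $a=-2$, $b\ge0$, $|c|\le1$. As I recall, Chapter 2 of the monograph [8] contains unknown-variance versions of these results. I have not rechecked its exact range of $c$, so I regard all these cases as known.
* In [9], Maruyama and Strawderman studied $\Pi(dt)=t^{-a-2}L(t)\,dt$ with $L$ slowly varying, under smoothness and monotonicity assumptions. They proved inadmissibility for $a<-2$, and for $a=-2$ when $L$ grows at least like $(\log t)^c$ with $c>1$. They conjectured that in this class admissibility is equivalent to *quasi-admissibility*, that is, to the impossibility of improving the unbiased risk estimate by changing $\psi$.
* In [10] they proved admissibility for other smooth priors, but only among equivariant estimators.

### New results

Write $V(T)=\Pi([1,T])$ and $\ell(w)=w^{p/2-1}m(w)$.

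**Theorem 1.** *Suppose $V$ is regularly varying at infinity. Then $\delta_\Pi$ is admissible among all estimators if and only if*

$$\int^\infty\frac{dT}{V(T)}=\infty. \tag{2}$$

No density, smoothness, monotonicity or condition near $t=1$ is required. If $\Pi$ has a regularly varying density $\pi$, then (2) says $\int^\infty dt/(t\pi(t))=\infty$, which is Brown's known-variance boundary. In particular:

* The density (1) gives an admissible estimator exactly when $a>-2$, or $a=-2$ and $c\le1$. This includes the case $a=-2$, $-1<b<0$ left out of [12].
* A density $\pi(t)\sim\log t\,(\log\log t)^c$ gives an admissible estimator exactly when $c\le1$. All finer logarithmic scales are decided as well.
* The conjecture of [9] holds, because when (2) fails our proof improves the unbiased risk estimate by changing $\psi$.

**Theorem 2.** *Let $\Pi$ be arbitrary.*

(a) *If $\int_{[1,T]}t^{-1}\Pi(dt)=O(\log T\,\log\log T)$, then $\delta_\Pi$ is admissible.*

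(b) *If $\int_1^\infty dw/(w\ell(w))<\infty$, then $\delta_\Pi$ is dominated by an equivariant estimator.*

Part (a) already contains the admissibility theorems of [11] and [12]. It also covers every $\Pi$ when $p\le2$.

One might expect the converse of (b) to hold in general. It does not.

**Theorem 3.** *Let $p\ge3$ and $p+n\ge5$. There is a positive $C^1$ mixing density $\pi$, with $t\pi'(t)/\pi(t)$ bounded, such that:*

1. *$\int_1^\infty dt/(t\pi(t))=\int_1^\infty dw/(w\ell(w))=\infty$, and the known-variance estimator is admissible;*
2. *$\delta_\Pi$ is admissible among equivariant estimators;*
3. *$\delta_\Pi$ is inadmissible among all estimators.*

Theorems 1 and 3 rest on one observation: the estimator depends only on the level sets of a marginal density $M$. For Theorem 1 we construct, by Laplace inversion, priors whose marginals are nearly functions of $M$. For Theorem 3 we use a complex zero that obstructs such a construction.

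## 2. Preliminaries

Below, $c$ and $C$ denote positive constants that may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$. Write $\delta=\delta_\Pi$ and $\xi=1/t$. The risk of $\delta$ is at most $C(1+\eta|\theta|^2)$. By convexity we need only consider nonrandomized competitors.

The data have density $f=\eta^Ne^{-\eta(|x-\theta|^2+s)/2}$ with respect to $d\omega=c\,s^{n/2-1}dx\,ds$. Let $P$ be the prior on $(t,\eta,\theta)$. Let $E_{t,\eta}$ denote expectation over $(\theta,X,S)$ given $(t,\eta)$. With $c_N=2^N\Gamma(N)$,

$$M:=\int f\,dP=\int_0^\infty\eta^{N-1}e^{-\eta s/2}Q(\eta r)\,d\eta=c_Ns^{-N}m(w).$$

Since $q=m+wm'/N$, the operator $\mathcal D=\partial_r-\psi\,\partial_s$ satisfies

$$\mathcal DM=0,\qquad s\,\mathcal Dw=1+w\psi=m/q. \tag{3}$$

Differentiation under the integral gives

$$(1+w)|F'(w)|\le(N+1)F(w)\qquad\text{for }F=m,\ q,\ -m'. \tag{4}$$

### 2.1. A form of Blyth's method

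The first lemma is a variant of the method of Blyth [1] and Brown and Hwang [3].

A *weight* is a bounded measurable function $H(t,\eta,\theta)\ge0$ that, for each $(t,\eta)$, is either constant in $\theta$, or positive and $C^1$ with bounded gradient. With the convention $0/0=0$, define

$$\Xi=\eta(\psi-\xi)xH+(1-\xi)\nabla_\theta H,\qquad D_H=\int\eta Hf\,dP,\qquad B_H=\int\Xi f\,dP,$$

$$\mathcal F(H)=\iint\frac{|\Xi|^2}{\eta H}f\,dP\,d\omega,\qquad \Delta(H)=\int\frac{|B_H|^2}{D_H}\,d\omega.$$

**Lemma 1.** *If the risk of $\delta+\gamma$ is everywhere at most that of $\delta$, and $\mathcal F(H)<\infty$, then $\int|\gamma|^2D_H\,d\omega\le4\Delta(H)$.*

*Proof.* The risk inequality says $E_{\theta,\eta}[\eta|\gamma|^2]\le2E_{\theta,\eta}[\eta\gamma\cdot(\theta-\delta)]$. Given $(t,\eta,x,s)$, the law of $\theta$ is $N_p((1-\xi)x,(1-\xi)\eta^{-1}I)$. Multiply by $H$, integrate over $\theta$, and use Stein's identity for this conditional law. This gives

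$$E_{t,\eta}[\eta H|\gamma|^2]\le2E_{t,\eta}[\gamma\cdot\Xi], \tag{5}$$

and both sides are finite. By Cauchy–Schwarz the left side is at most $4E_{t,\eta}[|\Xi|^2/(\eta H)]$. Hence $\eta H|\gamma|^2$ and $\gamma\cdot\Xi$ are integrable for $f\,dP\,d\omega$. Fubini's theorem gives $\int|\gamma|^2D_H\,d\omega\le2\int\gamma\cdot B_H\,d\omega$. Apply Cauchy–Schwarz again. ∎

### 2.2. A risk inequality

Use the coordinates $v=\log w$ and $y=\log(s^{-N}m(w))$. For a function $\phi(y,v)$, put $\phi^\sharp=|\phi|+|\phi_y|+|\phi_v|$.

**Lemma 2.** *There is $C_0=C_0(p,n)$ with the following property. Let $\phi$ be locally Lipschitz and zero for $v\le0$, with $\phi^\sharp/\ell$ bounded. Put $\chi=\phi\,q/(w^{p/2}m^2)$. Then at every $(\theta,\eta)$,*

$$R(\delta-\chi x)-R(\delta)\le-4E\Big[\frac{\mathcal G\phi}{w\ell(w)}\Big],\qquad\text{where }\ \mathcal G\phi=\phi_v-\frac{C_0|\phi|\,\phi^\sharp}{\ell}.$$

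*Proof.* Write $\chi=\chi_0\phi$. By (4), and since $q\le m$,

$$|\chi|\le\frac{|\phi|}{w\ell},\qquad |r\chi_r|+|s\chi_s|\le\frac{C\phi^\sharp}{w\ell}. \tag{6}$$

These bounds justify Stein's identity and the chi-square identity $E[\eta F]=E[(n-2)F/S+2F_s]$ in the following calculation. The risk difference is

$$E[\eta r(\chi^2+2\chi\psi)-2p\chi-4r\chi_r]=E\big[\mathcal L\chi+(n-2)w\chi^2+4ws\chi\chi_s\big],$$

where

$$\mathcal L\chi=2(n-2)w\chi\psi+4r(\chi\psi)_s-2p\chi-4r\chi_r.$$

The function $\chi_0$ depends only on $w$. Put $b=(1+w\psi)\chi_0=1/(w^{p/2}m)$. Then

$$\mathcal L\chi_0=-4wb'+4Nw\psi\chi_0-2pb=-4wb'-4w\frac{m'}{m}b-2pb=0.$$

By (3), $\mathcal L\chi=-4r\chi_0\,\mathcal D\phi=-4\phi_v/(w\ell)$. The two quadratic terms are bounded using (6). ∎

## 3. Proof of Theorem 2

### Part (b)

Since $m$ decreases, $\ell(u)\le2^{p/2}\ell(w)$ for $u\in[w,2w]$. The hypothesis therefore implies $\ell\ge c$ on $[1,\infty)$. Take

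$$\phi=\epsilon\int_0^{\max(v,0)}\frac{du}{\ell(e^u)}.$$

Then $\phi^\sharp\le C\epsilon$. For small $\epsilon$ we get $\mathcal G\phi\ge(\epsilon-C\epsilon^2)/\ell>0$ on $v>0$. Lemma 2 gives a dominating estimator, which is equivariant because $\phi$ does not depend on $y$. This argument parallels the known-variance Riccati argument presented in [13, §2].

### Part (a)

We use weights $H=j(t,\eta)^2$. Put $D=\int\eta f\,dP$. Let $\langle\cdot\rangle$ denote expectation under the probability measure $\eta f\,dP/D$, and let primes mark an independent copy. Then $\psi=\langle\xi\rangle$, $D_H=D\langle j^2\rangle$, and

$$B_H=-\tfrac12xD\,\big\langle(\xi-\xi')(j^2-j'^2)\big\rangle.$$

Cauchy–Schwarz gives an inequality of the type introduced by Eaton [4]:

$$\Delta(H)\le\mathcal E:=\int rD\,\big\langle(\xi-\xi')^2(j-j')^2\big\rangle\,d\omega. \tag{7}$$

For $F\ge0$ we have $\int D\langle F\rangle\,d\omega=\int E_{t,\eta}[\eta F]\,dP$. Under $E_{t,\eta}$, the variables $U_1=\eta r/t$ and $U_2=\eta s$ are independent, with laws $\chi^2_p$ and $\chi^2_n$.

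For $K\ge1$ and $\rho\ge e$, set

$$\kappa(\rho)=\Big(1-\frac{\log\log\rho}K\Big)_+,\qquad \tau(\rho)=\frac{\min\{1,\exp(e^K)/\rho\}}{K\rho\log\rho}.$$

Then $|d\kappa/d\rho|\le\tau$, and

$$\tau(\rho_1)\le\tau(\rho_2)(1+|\rho_1-\rho_2|)^3,\qquad |\kappa(\rho_1)-\kappa(\rho_2)|\le\tau(\rho_2)(1+|\rho_1-\rho_2|)^4. \tag{8}$$

**The case $p\ge3$.** Take $j=\kappa(\rho)$ with $\rho=e+|\log\eta|+\log t$. This function has compact support in $(t,\eta)$, so $\mathcal F(H)<\infty$.

Put $\rho_0=e+|\log s|+|\log w|$ and $Z=1+|\log U_2|+|\log(U_1/U_2)|$. Then $1+|\rho-\rho_0|\le Z$. By (8) and Young's inequality with exponents $9/8$ and $9$,

$$(\xi-\xi')^2(j-j')^2\le \frac{C\tau(\rho_0)^2}{w^2}\Big\{(w\xi)^{9/4}+(w\xi')^{9/4}+Z^{72}+Z'^{72}\Big\}.$$

Also $w\xi=U_1/U_2$ and $\eta r/w^2=\xi U_2^2/U_1$. Therefore

$$\mathcal E\le C\,E\Big[\frac{U_2^2}{U_1}Z^6\big\{(U_1/U_2)^{9/4}+Z^{72}\big\}\Big]\int\tau(\rho)^2\xi\,dP.$$

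The expectation is finite, because $p/2>1$ and $n/2>1/4$. By hypothesis, $\int_{\rho\le2^i}\xi\,dP\le Ci4^i$. A dyadic decomposition now gives

$$\mathcal E\le\frac C{K^2}\sum_{i\ge1}\frac{\min\{1,2^{-i}\exp(e^K)\}^2}{i}\le\frac CK.$$

**The case $p\le2$.** Here $\int\xi\,d\Pi<\infty$. Take $j=\kappa(\rho)$ with $\rho=e+|\log\eta|$.

Under $\langle\cdot\rangle$, the variable $U_3=\eta'(s+r\xi')$ is $\chi^2_{2N+2}$ and is independent of $(t,\eta,t')$. On $\{\xi'<\xi\}$ we have $U_2/U_3\le\eta/\eta'\le(U_1+U_2)/U_3$. By symmetry, (8), and the identity $\eta r\xi^2=\xi U_1$,

$$\mathcal E\le2\int rD\,\big\langle\xi^2\tau(\rho)^2(1+|\log(\eta/\eta')|)^8\,1_{\xi'<\xi}\big\rangle\,d\omega\le C\int\tau(\rho)^2\xi\,dP\le\frac C{K^2}.$$

Jensen's inequality and $j'^2\le2j^2+2(j-j')^2$ give

$$\mathcal F(H)\le\int rD\,\big\langle(\xi-\xi')^2(j^2+j'^2)1_{\xi'<\xi}\big\rangle\,d\omega\le3p\int j^2\xi\,dP+2\mathcal E<\infty.$$

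**Conclusion.** In both cases $\Delta(H)\to0$ and $D_H\uparrow D>0$ as $K\to\infty$. By Lemma 1, any estimator at least as good as $\delta$ equals $\delta$ almost everywhere. ∎

## 4. Proof of Theorem 1

If (2) fails, the index of $V$ is at least 1. For large $w$,

$$w\ell(w)=w^{p/2}m(w)\ge c\,\Pi((w,2w])\ge cV(w),$$

so Theorem 2(b) applies.

If (2) holds, the index is at most 1. If it is less than 1, or if $p\le2$, then $\int\xi\,d\Pi<\infty$ and Theorem 2(a) applies. It remains to prove admissibility when **$p\ge3$, $V$ has index 1, and (2) holds**.

### Step 1. Asymptotics

The measures $\Pi(T\,du)/V(T)$ have distribution functions $V(Tu)/V(T)\to u$. By Potter's bounds [5, Theorem 1.5.6], these functions are at most $C\max(1,u^{5/4})$ for large $T$. Hence integrals of continuous functions bounded by $C\min(1,u^{-3/2})$ converge to the corresponding Lebesgue integrals. The convergence is uniform over locally equicontinuous families.

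Consequently, as $T\to\infty$, uniformly for $|\vartheta|\le7\pi/8$,

$$\frac{m(Te^{i\vartheta})}{T^{-p/2}V(T)}\to\int_0^\infty \frac{u^{-p/2}\,du}{(1+e^{i\vartheta}/u)^{N}}=e^{i\vartheta(1-p/2)}B\big(\tfrac p2-1,\tfrac n2+1\big). \tag{9}$$

In the same way, $q(T)\sim cT^{-p/2}V(T)$ and $|Q^{(i)}(T)|\sim c_iT^{-p/2-i}V(T)$ for each $i\ge0$. Thus $\ell$ is slowly varying and $\int^\infty dw/(w\ell(w))=\infty$. On $[0,\infty)$,

$$m\asymp q\asymp Q,\qquad \psi\le\frac C{1+w},\qquad |Q^{(i)}(w)|\le\frac{C_iQ(w)}{(1+w)^i}. \tag{10}$$

Potter's bounds also give

$$Q(bw)\le CQ(w)\max(1,b^{1-p/2-1/8})\qquad(b>0,\ w\ge0). \tag{11}$$

By (9), there is $T_0\ge1$ such that $|m(z)|\asymp m(|z|)$ on

$$\Sigma=\{z:|z|>T_0,\ |\arg z|<7\pi/8\}.$$

On $\Sigma$ we have $|t+z|\asymp t+|z|$, so $|zm'(z)/m(z)|\le C$. Thus $\log m$ is analytic on $\Sigma$. Integration along circular arcs shows that its imaginary part is bounded.

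### Step 2. A target marginal

For $0<\nu<1$, let

$$K_\nu(T)=\int_T^\infty\frac{du}{u^{1+\nu}\ell(u)},$$

continued analytically to $\Sigma$. For fixed $T$, we have $K_\nu(T)\to\infty$ as $\nu\to0$. We claim that

$$\sup_{z\in\Sigma}|zK_\nu'(z)/K_\nu(z)|\to0\qquad(\nu\to0). \tag{12}$$

For real $T\ge T_0$,

$$\frac{K_\nu(T)}{T|K_\nu'(T)|}=\int_1^\infty u^{-1-\nu}\frac{\ell(T)}{\ell(Tu)}\,du.$$

This tends to infinity uniformly on bounded sets of $T$. For any $A>1$, slow variation makes it at least $\frac12A^{-\nu}\log A$ for all $T\ge T(A)$. This proves the claim on the real axis. For $z\in\Sigma$ we have $|K_\nu'(z)|\asymp|K_\nu'(|z|)|$, and hence $|K_\nu(z)-K_\nu(|z|)|\le C|z|\,|K_\nu'(|z|)|$. So $K_\nu$ has no zeros in $\Sigma$ for small $\nu$, and (12) follows.

Let $\Omega=\{z:|\arg(z+\frac12)|<7\pi/8\}$, and fix $w_0$ with $w_0+\Omega\subset\Sigma$. Let $\epsilon>0$ be small, and take $\nu$ so small that the supremum in (12) is at most $\epsilon$. *Constants in the rest of this section do not depend on $\epsilon$ or $\nu$.*

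For $z\in\Omega$ and $|\arg s|<\pi$, define

$$k(z)=\frac{K_\nu(w_0+z)}{K_\nu(w_0)},\qquad Y=\log m(w_0+z)-N\log s,\qquad J(z,s)=\frac{k(z)^2}{\cosh(\epsilon Y)}.$$

Since $\operatorname{Im}Y$ is bounded, $J$ is analytic and nonzero for small $\epsilon$, and

$$(1+|z|)\,|\partial_z\log J|+|s\,\partial_s\log J|\le C\epsilon. \tag{13}$$

For real $w\ge0$ and $s>0$ we have $0<J(w,s)\le1$. We shall construct a prior whose marginal is close to $M\,J(w,s)$.

### Step 3. Laplace inversion

Let $\mathcal C$ be the boundary of $\{|\zeta|\ge1,\ |\arg\zeta|\le3\pi/4\}$, oriented from the lower ray to the upper ray. For $\lambda\ge0$, put

$$G(\lambda,\eta)=\frac{c_N}{4\pi i\,Q(\lambda)}\int_{\mathcal C}e^{\zeta/2}\zeta^{-N}m(\lambda/\zeta)\,J(\lambda/\zeta,\zeta/\eta)\,d\zeta. \tag{14}$$

This is real, by conjugation symmetry. Write $d\varrho=\eta^{N-1}e^{-\eta s/2}Q(\eta r)\,d\eta$.

**Lemma 3.** *For small $\epsilon$,*

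$$\int_0^\infty G(\eta r,\eta)\,d\varrho=M\,J(w,s), \tag{15}$$

$$G(\lambda,\eta)\asymp J(\lambda,1/\eta),\qquad |\partial_\lambda^iG|\le\frac{C\epsilon\,G}{(1+\lambda)^i}\quad(i=1,2). \tag{16}$$

*Proof.* Fix $r$, and let $F(s)=c_Ns^{-N}m(r/s)J(r/s,s)$. This function is analytic near the sector $\{s\ne0,\ |\arg s|\le3\pi/4\}$. It is $O(|s|^{-N+C\epsilon})$ at infinity in that sector. By Cauchy's theorem,

$$\frac1{4\pi i}\int_{a\mathcal C}e^{\eta\zeta/2}F(\zeta)\,d\zeta$$

does not depend on $a>0$. Taking $a=1/\eta$ shows that it equals $\eta^{N-1}Q(\eta r)G(\eta r,\eta)$.

Now take $a<s$, multiply by $e^{-\eta s/2}$, and integrate over $\eta$. Fubini's theorem and Cauchy's formula give

$$\frac1{2\pi i}\int_{a\mathcal C}\frac{F(\zeta)}{s-\zeta}\,d\zeta=F(s).$$

This proves (15). The same argument, with uniqueness of Laplace transforms, shows that (14) equals 1 when $J$ is replaced by 1.

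For (16), fix $\lambda_0\ge0$ and put $J_0=J(\lambda_0,1/\eta)$. Consider complex $\lambda$ in the disc $|\lambda-\lambda_0|\le c_1(1+\lambda_0)$, where $c_1$ is a small constant. For $\zeta\in\mathcal C$ we then have $\lambda/\zeta\in\Omega$, and the following bounds hold.

* By (10) and $|Q'(\lambda)|\le|Q'(\operatorname{Re}\lambda)|$, we have $|Q(\lambda)|\ge Q(\lambda_0)/2$.
* Since $|t+\lambda/\zeta|\ge c(t+\lambda_0/|\zeta|)$, we have $|m(\lambda/\zeta)|\le Cm(\lambda_0/|\zeta|)\le C|\zeta|^NQ(\lambda_0)$.
* Integrate (13), first along $\mathcal C$ from 1 to $\zeta$ with $\lambda=\lambda_0$, and then from $\lambda_0$ to $\lambda$. This gives $|\log(J(\lambda/\zeta,\zeta/\eta)/J_0)|\le C\epsilon(1+\log|\zeta|)$. Hence $|J(\lambda/\zeta,\zeta/\eta)-J_0|\le C\epsilon|\zeta|J_0$.

Replacing $J$ by $J-J_0$ in (14) therefore gives, throughout the disc,

$$|G(\lambda,\eta)-J_0|\le C\epsilon J_0\int_{\mathcal C}|\zeta e^{\zeta/2}|\,|d\zeta|\le C\epsilon J_0.$$

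This bound and Cauchy's estimates prove (16). ∎

From now on $J$ means $J(w,s)$. For $a\in\{0,\frac12,1\}$ and $i\in\{0,1\}$,

$$\int\frac{\eta^a\,G(\eta r,\eta)}{(1+\eta r)^i}\,d\varrho\asymp\frac{MJ}{s^a(1+w)^i}. \tag{17}$$

To see this, substitute $\eta=b/s$. By (13) and (16), $G(bw,b/s)\le CJ\max(b,1/b)^{1/8}$. With (11), the integrand divided by the right side of (17) is at most $Cb^{n/2-5/4}$ for $b\le1$, and at most $Cb^Ce^{-b/2}$ for $b\ge1$. Both bounds are integrable. The lower bound comes from $1\le b\le2$.

### Step 4. Estimates for the weight

Take $H=G(\eta|\theta|^2,\eta)$. By (16), this is a weight.

For fixed $\eta$, write $\bar x=\sqrt\eta\,x$, $\mu=\sqrt\eta\,\theta$ and $h(\mu)=G(|\mu|^2,\eta)$. Put $[u]=(1+|u|^2)^{1/2}$. By (16),

$$|\nabla h(u)|\le C\epsilon h(u)/[u],\qquad |\nabla^2h(u)|\le C\epsilon h(u)/[u]^2.$$

Let $Z=[\mu-\bar x]$. Using $[u]/[u']\le\sqrt2\,[u-u']$, we obtain for small $\epsilon$

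$$\frac cZ\le\frac{h(\mu)}{h(\bar x)}\le CZ,\qquad |h(\mu)-h(\bar x)|\le\frac{C\epsilon h(\bar x)Z^3}{[\bar x]},\qquad |\nabla h(\mu)-\nabla h(\bar x)|\le\frac{C\epsilon h(\bar x)Z^4}{[\bar x]^2}. \tag{18}$$

Let $E_*$ denote expectation over $(t,\theta)$ given $(\eta,x,s)$. Thus $\int Ff\,dP=\int E_*F\,d\varrho$. By (10),

$$E_*\xi^i=2^i|Q^{(i)}(\eta r)|/Q(\eta r)\le C_i[\bar x]^{-2i}.$$

Given $t$, the law of $\mu-\bar x$ is $N_p(-\xi\bar x,(1-\xi)I)$. It follows that each moment of $Z$ under $E_*$ is bounded uniformly in $\bar x$.

By (18) and Jensen's inequality, $E_*h(\mu)\asymp h(\bar x)$. So (17) gives

$$D_H\asymp MJ/s. \tag{19}$$

Next, $\Xi=\sqrt\eta\,\{(\psi-\xi)\bar x\,h(\mu)+(1-\xi)\nabla h(\mu)\}$. The moment bounds, (10), (17) and (18) give

$$\int\frac{|\Xi|^2}{\eta H}f\,dP\le C\int h(\bar x)\big(\eta r\psi^2+[\bar x]^{-2}\big)\,d\varrho\le\frac{CMJ}{1+w}. \tag{20}$$

To estimate $B_H$, compare $\Xi$ with

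$$\Xi_0=\sqrt\eta\,\{(\psi-\xi)\bar x\,h(\bar x)+\nabla h(\bar x)\}.$$

The same bounds give

$$\int E_*|\Xi-\Xi_0|\,d\varrho\le C\epsilon\int\sqrt\eta\,h(\bar x)\big(\psi+[\bar x]^{-2}\big)\,d\varrho\le\frac{C\epsilon MJ}{\sqrt s\,(1+w)}.$$

The contribution of $\Xi_0$ can be computed exactly. We have $\nabla_xQ(\eta r)=-\eta x\,Q(\eta r)E_*\xi$. Differentiating (15) and using (3),

$$\int E_*\Xi_0\,d\varrho=\nabla_x(MJ)-2\psi x\,\partial_s(MJ)=2x\,\mathcal D(MJ)=2xM\,\mathcal DJ.$$

Now $Y=\log(M/c_N)+\log m(w_0+w)-\log m(w)$, and $\mathcal D$ annihilates the first term. By (4), $|(\log m)''|\le C(1+w)^{-2}$. By (3) and (10), $\mathcal Dw\le C/s$. Thus

$$|\mathcal D\log J|\le\frac Cs\Big\{\frac\epsilon{(1+w)^2}+\frac{|k'(w)|}{k(w)}\Big\}.$$

Combining these estimates with (19),

$$\frac{|B_H|^2}{D_H}\le CMJ\Big\{\frac{\epsilon^2}{(1+w)^2}+\frac{w\,k'(w)^2}{k(w)^2}\Big\}. \tag{21}$$

### Step 5. Conclusion

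After integration over the direction of $x$, the measure $M\,d\omega$ becomes $c\,\ell(w)\,dw\,ds/s$. For each $w$,

$$\int_0^\infty\frac{ds}{s\cosh(\epsilon Y)}=\frac\pi{N\epsilon}.$$

By Karamata's theorem, $k$ is regularly varying with index $-\nu$. So (20) gives

$$\mathcal F(H)\le\frac C\epsilon\int_0^\infty\frac{k^2\ell}{1+w}\,dw<\infty.$$

By (21), and since $w\ell(w)\le C(w_0+w)\ell(w_0+w)$,

$$\Delta(H)\le C\epsilon\int_0^\infty\frac{\ell(w)\,dw}{(1+w)^2}+\frac C{\epsilon K_\nu(w_0)^2}\int_{w_0}^\infty\frac{du}{u^{1+2\nu}\ell(u)}\le C\epsilon+\frac C{\epsilon K_\nu(w_0)}.$$

Let $\epsilon\to0$, choosing $\nu=\nu(\epsilon)$ so small that also $\epsilon K_\nu(w_0)\to\infty$. Then $\Delta(H)\to0$. Moreover $J\to1$ pointwise, by (12) and $k(0)=1$.

If $\delta+\gamma$ is at least as good as $\delta$, then Lemma 1, (19) and Fatou's lemma give $\int|\gamma|^2Ms^{-1}\,d\omega=0$. Hence $\delta$ is admissible. ∎

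## 5. Proof of Theorem 3

Since $p\ge3$ and $N>2$, we can fix $\alpha,\beta$ with

$$0<\alpha<p/2-1<\beta<N,\qquad \beta-\alpha>2.$$

Define

$$\pi_*(t)=\frac{t^{p/2-1-\alpha}}{B(\alpha,N-\alpha)}+\frac{t^{p/2-1-\beta}}{B(\beta,N-\beta)},$$

so that

$$m_*(w):=\int_0^\infty \frac{t^{-p/2}\pi_*(t)\,dt}{(1+w/t)^{N}}=w^{-\alpha}+w^{-\beta}.$$

### 5.1. A density lemma

Let $\mathcal K$ be the convex cone of functions $\varsigma\in C_c^\infty((0,\infty)^2)$ such that

$$\int_0^\infty\varsigma(r,s)\,s^{n/2-1}e^{-\eta s/2}\,ds\ge0\qquad\text{for all }r,\eta>0.$$

Each such function satisfies $E_{\theta,\eta}\,\varsigma(|X|^2,S)\ge0$ at every parameter. The cone is invariant under separate rescalings of $r$ and $s$.

For a positive continuous function $\tilde m$, define

$$\sigma[\varsigma,\tilde m](y,v)=w^{p/2}\,\tilde m(w)\,\varsigma(ws,s),\qquad\text{where } w=e^v,\quad s=(\tilde m(w)e^{-y})^{1/N}.$$

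Put $\mathcal T\varsigma(y)=\int\sigma[\varsigma,m_*](y,v)\,dv$.

**Lemma 4.** *The set $\mathcal T\mathcal K$ is dense in $C_0(\mathbb R)$ in the supremum norm.*

*Proof.* Suppose not. By the Hahn–Banach theorem, some nonzero finite signed measure is nonnegative on $\mathcal T\mathcal K$. Joint rescaling of $(r,s)$ translates $\mathcal T\varsigma$, so we may convolve this measure with a narrow nonnegative mollifier. We obtain a nonzero smooth $h\in C_0(\mathbb R)$ with $\int h\,\mathcal T\varsigma\,dy\ge0$ for all $\varsigma\in\mathcal K$.

Put $\Phi(u)=u\,h(\log u)$. Since $dy\,dv=N\,dr\,ds/(rs)$,

$$\iint\Phi\big(s^{-N}m_*(r/s)\big)\,\varsigma(r,s)\,r^{p/2-1}s^{n/2-1}\,dr\,ds\ge0\qquad(\varsigma\in\mathcal K).$$

For nonnegative test functions $g_1,g_2$ and any $i\ge0$, integration by parts shows that $g_1(r)s^{1-n/2}g_2^{(i)}(s)\in\mathcal K$. Hence $s\mapsto\Phi(s^{-N}m_*(r/s))$ is completely monotone for every $r>0$.

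Put $a=N-\alpha$ and $b=N-\beta$, so that $b>0$ and $a-b>2$. Rescaling $s$ and varying $r$ shows that

$$F_\kappa(s)=\Phi(s^{-a}+\kappa s^{-b})$$

is completely monotone for every $\kappa>0$. By continuity this also holds for $\kappa=0$. By Bernstein's theorem [6, XIII.4], each $F_\kappa$ is the Laplace transform of a positive measure. It therefore extends analytically to $\operatorname{Re}s>0$, with $|F_\kappa(s)|\le F_\kappa(\operatorname{Re}s)$.

The function $\Psi(\zeta)=F_0(e^{-\zeta/a})$ is analytic in the strip $|\operatorname{Im}\zeta|<a\pi/2$. It equals $\Phi(e^\zeta)$ for real $\zeta$.

Let $u(s)=s^{-a}+s^{-b}$ and $\vartheta_0=\pi/(a-b)<\pi/2$. On the arc $s=e^{-i\vartheta}$, $0\le\vartheta<\vartheta_0$,

$$u(s)=2\cos\big((a-b)\vartheta/2\big)\,e^{i(a+b)\vartheta/2}.$$

Thus $\log u(s)$ stays in the strip. By analytic continuation, $F_1(s)=\Psi(\log u(s))$ near this arc.

At the endpoint $s_0=e^{-i\vartheta_0}$, the function $u$ has a simple zero and $F_1$ is analytic. So $F_1=\Theta\circ u$ near $s_0$, for some $\Theta$ analytic near 0. By the identity theorem, $\Psi(\zeta)=\Theta(e^\zeta)$ on the part of the strip where $\operatorname{Re}\zeta$ is sufficiently negative.

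The strip has height greater than $2\pi$. By the identity theorem again, $\Psi(\zeta+2\pi i)=\Psi(\zeta)$ wherever both sides are defined. Therefore $\Phi$ extends analytically to $\mathbb C\setminus\{0\}$. It agrees with $\Theta$ near 0, so it is entire.

Taking $|\operatorname{Im}\zeta|\le\pi$ in the bound on $F_0$ gives

$$|\Phi(z)|\le\Phi\big(|z|\cos^{-a}(\pi/a)\big)=o(|z|)\qquad(|z|\to\infty).$$

By Liouville's theorem, $\Phi$ is constant. Since $\Phi(0+)=0$, we get $h=0$, a contradiction. ∎

### 5.2. A family of priors

Let $v_0=0$, $v_j-v_{j-1}\ge2$ and $w_j=e^{v_j}$ for $j\ge1$. Let $A_j\ge1$, with $A_j=1$ for odd $j$. Define $\Pi(dt)=\pi(t)\,dt$ on $[1,\infty)$ by

$$\frac1{\pi(t)}=\sum_{j\ge1}\frac1{A_j\,\pi_*(t/w_j)}. \tag{22}$$

The constants in this subsection do not depend on the sequences $(v_j)$ and $(A_j)$.

The derivative of $\log(t^{1-p/2}\pi(t))$ with respect to $\log t$ lies in $[-\beta,-\alpha]$. Substituting $t=wu$ in the defining integrals therefore gives

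$$\ell(w)\asymp\pi(w)\quad(w\ge1),\qquad m\asymp q\asymp Q.$$

Also $1/\pi_*(e^v)\le Ce^{-c|v|}$. Consequently

$$\ell\ge c\ \text{ for }v\ge0,\qquad \int_{v_j}^{v_{j+2}}\frac{dv}{\ell(e^v)}\le C,\qquad \ell\le C\ \text{ for }|v-v_j|\le1,\ j\text{ odd}. \tag{23}$$

Put $a_j=A_jw_j^{1-p/2}$ and

$$m_j(u)=\frac{m(w_ju)}{a_j}=\int_{1/w_j}^\infty\frac{t^{-p/2}}{(1+u/t)^N}\,\frac{\pi(w_jt)}{A_j}\,dt.$$

Then $\ell(w_ju)=A_ju^{p/2-1}m_j(u)$.

Fix $A_j$, and let both gaps adjacent to $v_j$ tend to infinity. By (22), $\pi(w_jt)/A_j$ is at most $\pi_*(t)$ and converges to it. Dominated convergence gives

$$m_j\to m_*\quad\text{locally uniformly on }(0,\infty). \tag{24}$$

This convergence is uniform in all the remaining choices.

### 5.3. Assertions 1 and 2 hold for every prior (22)

The last bound in (23) makes both integrals in assertion 1 diverge, and also Brown's integral. Moreover $(1+w)|Q'|\le Cm\le CQ$, so the known-variance estimator differs from $x$ by a bounded function. It has bounded risk and is admissible by Brown's theorem.

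For assertion 2, let $T=w_j$ with $j$ odd. Let $q_T$ and $\psi_T$ correspond to the restriction of $\Pi$ to $[1,T]$. Since $\psi_Tq_T/q\le\psi\le\psi_T$,

$$(\psi-\psi_T)^2q_T\le\psi_T^2\min(q_T,\,q-q_T).$$

For $w\le T$ we have $q_T\ge cm$, by integrating over $[w/2,w]$, or over $[1,2]$ if $w\le2$. Hence $\psi_T\le C/w$. Also $q-q_T\le2^Nm(T)$.

For $w\ge T$, comparison of the kernels on $t\le T$ gives $\psi_T(w)\le C\psi_T(T)\le C/T$ and $q_T(w)\le Cm(T)(T/w)^{N+1}$.

For $z\in\mathbb R^p$ and $w=|z|^2$, put $e_T(z)=z(\psi-\psi_T)\sqrt{q_T}$. The preceding bounds give

$$\|e_T\|_2^2\le Cm(T)\Big\{\int_0^Tw^{p/2-2}\,dw+T^{-2}\int_T^\infty w^{p/2}(T/w)^{N+1}\,dw\Big\}\le C\ell(T)\le C.$$

As $j\to\infty$ through odd values, $e_T\to0$ pointwise, and hence weakly in $L^2$.

Suppose the equivariant estimator $\delta+\sqrt s\,\Gamma(x/\sqrt s)$ is at least as good as $\delta$. Integrate (5), with $H=1$ and $\eta=1$, over $t\le T$. Substituting $x=\sqrt s\,z$ and integrating out $s$ gives

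$$\|\Gamma\sqrt{q_T}\|_2^2\le2\int\sqrt{q_T}\,\Gamma\cdot e_T\,dz.$$

Thus $\|\Gamma\sqrt{q_T}\|_2$ is bounded. Since $q_T\uparrow q$, it follows that $\Gamma\sqrt{q_T}\to\Gamma\sqrt q$ in $L^2$. The right side therefore tends to zero, and $\Gamma=0$ almost everywhere.

### 5.4. Choosing the sequences so that assertion 3 holds

We construct a function $\phi$ for Lemma 2. It will grow by a bounded factor while passing each odd $v_j$. Near each even $v_j$, Lemma 4 will let us reduce it again.

Fix a small $\epsilon>0$, depending only on $C_0$ and the constants in (23). Call a nonzero function $b\in C_c^\infty(\mathbb R)$ a *profile* if $0\le b\le\epsilon$ and $|b'|\le\epsilon$.

**Choices that do not involve $\Pi$.** Start with any profile $b_0$. Given $b_{k-1}$, use Lemma 4 to choose $\varsigma_k\in\mathcal K$ with

$$\|2b_{k-1}+\mathcal T\varsigma_k\|_\infty<\epsilon/4.$$

Choose $L_k$ so that $b_{k-1}$ is supported in $(-L_k,L_k)$ and $\sigma[\varsigma_k,m_*]$ is supported in $(-L_k,L_k)^2$. Then choose a profile $b_k$ equal to $\epsilon$ on $[-L_k,L_k]$.

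By continuity, there is a neighbourhood $\mathcal U_k$ of $m_*$ in $C[e^{-L_k},e^{L_k}]$ such that, for $\tilde m\in\mathcal U_k$ and $\sigma=\sigma[\varsigma_k,\tilde m]$:

* $\tilde m\ge m_*/2$, and $\sigma$ is supported in $(-L_k,L_k)^2$;
* $|\sigma|+|\sigma_y|$ is bounded uniformly over $\mathcal U_k$;
* $\|2b_{k-1}+\int\sigma\,dv\|_\infty\le\epsilon/2$.

For such $\tilde m$, put

$$\rho_k(y)=\frac1{2L_k}\Big(b_k-2b_{k-1}-\int\sigma\,dv\Big)\ge\frac{b_k(y)}{4L_k}.$$

For $|v|\le L_k$, define

$$\phi_k(y,v)=2b_{k-1}(y)+\int_{-L_k}^v\{\sigma(y,u)+\rho_k(y)\}\,du.$$

This function runs from $2b_{k-1}$ to $b_k$. There is a constant $\Lambda_k$, independent of $\tilde m\in\mathcal U_k$, such that

$$|\phi_k|\le\Lambda_kb_k,\qquad \phi_k^\sharp+|\sigma|\le\Lambda_k.$$

For the first bound, note that $b_k=\epsilon$ when $|y|\le L_k$, while $0\le\phi_k\le b_k$ otherwise.

**The choice of $\Pi$.** First choose $A_{2k}\ge1$ so large that

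$$\tfrac12A_{2k}\,u^{p/2-1}m_*(u)\ge\max(\Lambda_k,\ 4L_kC_0\Lambda_k^2)\qquad\text{for }|\log u|\le L_k. \tag{25}$$

Then, by (24), choose both gaps adjacent to $v_{2k}$ larger than $L_k+2$ and so large that $m_{2k}\in\mathcal U_k$. Each gap is adjacent to exactly one $v_{2k}$ with $k\ge1$, except the first, for which we take $v_1=2$. So these choices are compatible.

**Definition of $\phi$ on the windows.** On $W_k=[v_{2k}-L_k,v_{2k}+L_k]$, take $\tilde m=m_{2k}$ and set

$$\phi(y,v)=\phi_k(y,v-v_{2k}),\qquad \sigma_k(y,v)=\sigma[\varsigma_k,m_{2k}](y,v-v_{2k}).$$

By (25), on $W_k$ we have $\phi^\sharp+|\sigma_k|\le\ell$ and

$$\mathcal G\phi\ge\sigma_k+\rho_k-\frac{b_k}{4L_k}\ge\sigma_k. \tag{26}$$

In the original variables,

$$\frac{\sigma_k}{w\ell(w)}=\frac1{A_{2k}w_{2k}}\ \varsigma_k\Big(\frac{a_{2k}^{-1/N}r}{w_{2k}},\ a_{2k}^{-1/N}s\Big).$$

This function belongs to $\mathcal K$. Its expectation is therefore nonnegative at every parameter.

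**Definition of $\phi$ elsewhere.** Set $\phi=0$ for $v\le0$. Let $I_0$ be the interval from 0 to $W_1$, and let $I_k$ be the interval between $W_k$ and $W_{k+1}$. By (23), $\int_{I_k}dv/\ell\asymp1$.

On $I_k$, set $\phi=g_k(v)b_k(y)$. Here $g_k'$ is a constant multiple of $1/\ell$, chosen so that $g_k$ increases from 1 to 2, or from 0 to 2 when $k=0$. Then $g_k'\asymp1/\ell$, $|\phi|\le2b_k$ and $\phi^\sharp\le C\epsilon$. Therefore

$$\mathcal G\phi\ge(c-C\epsilon)\,b_k/\ell\qquad\text{on }I_k. \tag{27}$$

These constants depend only on $C_0$ and (23), so our initial choice of $\epsilon$ can ensure $c-C\epsilon>0$.

**Domination.** The function $\phi$ is continuous and locally Lipschitz, and $\phi^\sharp/\ell$ is bounded. By (26) and (27), $\mathcal G\phi\ge\sum_k\sigma_k$, with strict inequality on a set of positive measure. Also $\sum_k|\sigma_k|/(w\ell)\le1$, so we may take expectations term by term. Lemma 2 gives

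$$R(\delta-\chi x)-R(\delta)<-4\sum_kE\Big[\frac{\sigma_k}{w\ell(w)}\Big]\le0$$

at every $(\theta,\eta)$. Hence $\delta_\Pi$ is inadmissible. ∎

**Remark.** The approach through differential inequalities for unbiased risk estimates goes back to Stein [7]. The dominating estimator above uses additional freedom: its estimated risk improvement is allowed to be negative, provided the negative part is absorbed by elements of $\mathcal K$. I do not obtain a full characterization for irregular $\Pi$. Theorem 3 shows that neither Brown's test nor equivariant admissibility can provide one.
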